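\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\lra{\leftrightarrow}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\ep{\varepsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\one{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Continuity for dependent percolation and forest fires\\ on graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In planar self-destructive percolation the probabilities of local events depend continuously on the parameters, and yet the percolation probability jumps. We prove that on a unimodular transitive graph of exponential growth such a jump cannot occur, whatever the dependencies in the model. For site percolation in an invariant random environment, the percolation probability is a continuous function of the law of the environment at every ergodic law, provided that the logarithms of the occupation probabilities are uniformly integrable. No positive association or decay of correlations is assumed. The statement is false on every transitive graph of polynomial growth.

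It follows that on all Cayley graphs of exponential growth, amenable or not, self-destructive percolation is continuous on its whole parameter space and recovers from fires. It also follows that in the Drossel--Schwabl forest-fire model on these graphs a positive fraction of the sites burns right after the critical time, and that the long-run density of trees stays away from $1$, however rare the lightning.
\end{abstract}

\section{Introduction and outline of results}

\subsection{Background and motivation}

Let $G=(V,E)$ be an infinite connected transitive graph of finite degree $D$, and fix a site $o$. Occupy the sites independently with probability $p$. We write $\theta(p)$ for the probability that the cluster of $o$ is infinite, and $p_c$ for the critical value. In \emph{self-destructive percolation}, introduced by van den Berg and Brouwer \cite{BeB}, a fire now empties all infinite clusters. After that, each vacant site independently receives a new tree with probability $\de$. Let $\theta(p,\de)$ be the probability that $o$ ends up in an infinite cluster. One says that $G$ \emph{recovers from fires} if for each $\de>0$ we have $\theta(p,\de)>0$ for all $p>p_c$ close enough to $p_c$.

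For the square lattice, van den Berg, Brouwer and V\'agv\"olgyi \cite{BBV} proved that local probabilities are continuous in $(p,\de)$, and that $\theta(\cdot,\cdot)$ is continuous off a segment of the line $p=p_c$. Kiss, Manolescu and Sidoravicius \cite{KMS} proved that the exceptional segment is really there: the square lattice does not recover. A burnt set of vanishing density can thus have a macroscopic effect. Recovery was proved for nonamenable unimodular graphs by Ahlberg, Sidoravicius and Tykesson \cite{AST}, and for $\Z^d$ with $d$ large by Ahlberg, Duminil-Copin, Kozma and Sidoravicius \cite{ADKS}.

Behind this work lies the forest-fire model of Drossel and Schwabl \cite{DS}. There, trees appear at rate $1$, and lightning strikes each site at a small rate $\la$ and burns its cluster. Define $t_c$ by $1-e^{-t_c}=p_c$. The picture of self-organized criticality takes two things for granted as $\la\downarrow0$: fires remain visible after time $t_c$, and they keep the density of trees away from $1$. Both can fail. The first was posed for $\Z^2$ as Open Problem 1.1 in \cite{BeB2}, and van den Berg and Nolin \cite{BN} disproved it in the plane for the variant in which clusters burn on reaching a large size. The second is false on $\Z$, by a theorem of van den Berg and J\'arai \cite{BJ}.

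These are all questions about the continuity of a percolation probability under small, strongly dependent perturbations. For independent percolation, absence of an infinite cluster at $p_c$ was proved for nonamenable groups in \cite{BLPS} and for graphs of exponential growth by Hutchcroft \cite{H1}. It has recently been proved for bond percolation on all $\Z^d$, $d\ge3$ (see \cite{WY} and the references there), and on all quasi-transitive graphs with $p_c<1$ \cite{Op}. For the forest-fire model, however, no correlation inequality is known, and no mixing estimate that is uniform in $\la$. We therefore look for a continuity theorem that assumes nothing about the dependencies.

\subsection{Outline of results}

Let $B(x,r)$ and $S(x,r)$ be the ball and the sphere of radius $r$ around $x$, and put $b_r=|B(o,r)|$. We fix a transitive unimodular group $\Gamma$ of automorphisms of $G$. (Unimodularity is recalled in Section 2. A group acting on its Cayley graph is an example.) The words `invariant' and `ergodic' refer to $\Gamma$. Except in Proposition \ref{slow} and its proof, we assume that $G$ has \emph{exponential growth}:
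$$\ga:=\lim_{r\to\infty}\frac1r\log b_r>0 .$$
This includes many amenable graphs, such as the Cayley graphs of all solvable groups that are not virtually nilpotent.

An \emph{environment} is a random element $\rho$ of $[0,1]^V$ with an invariant law. Given $\rho$, occupy each site $v$ with probability $\rho(v)$, independently. Let $\Theta(\rho)$ be the probability, averaged over $\rho$, that $o$ is in an infinite occupied cluster. Our main result is the following.

\begin{thm}\label{main}
Let $\rho_1,\rho_2,\dots$ be environments that converge in law, in the product topology, to an ergodic environment $\rho$. If the variables $\log\rho_k(o)$, $k\ge1$, are uniformly integrable, then
$$\lim_{k\to\infty}\Theta(\rho_k)=\Theta(\rho).$$
If $G$ is nonamenable, ergodicity is not needed.
\end{thm}

For example, take any invariant random set of sites and enhance it independently with probability $\de>0$. This is percolation in an environment with values in $\{\de,1\}$, so the integrability condition holds automatically.

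The first application allows any number of fires. Start from the empty configuration and perform $m+1$ growth steps, in which vacant sites become occupied with probabilities $\de_0,\dots,\de_m$ respectively. Between consecutive steps, burn all infinite clusters. Let $\theta(\de_0,\dots,\de_m)$ be the probability that the final cluster of $o$ is infinite. For $m=0$ and $m=1$ this agrees with the notation above.

\begin{thm}\label{sdp}
For every $m$ the function $\theta(\de_0,\dots,\de_m)$ is continuous on $[0,1]^{m+1}$. In particular, $\theta(p,\de)$ is continuous on $[0,1]^2$, and $G$ recovers from fires.
\end{thm}

The second application is to the Drossel--Schwabl model, started with all sites vacant. In \cite{BeB2} the model is run in a box whose size tends to infinity before $\la\downarrow0$. We use a cut-off that preserves invariance instead: when lightning strikes an occupied site $x$, the fire burns the sites joined to $x$ by an occupied path of at most $M$ steps. Our bounds hold for all large $M$.

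\begin{thm}\label{fire}
For every $T>t_c$ there is a $c>0$ such that, whenever $0<\la\le c$ and $M\ge1/(c\la)$,
$$\PP(o\mbox{ burns during }[s,s+T])\ge c\qquad\mbox{for all }s\ge0 .$$
Consequently, over any time interval $[0,t]$ with $t\ge T$, the average density of vacant sites is at least $c/(2T)$, and the mean number of trees burnt per strike lies between $c/(2T\la)$ and $1/\la$.
\end{thm}

The case $s=0$ gives a positive answer, for these graphs, to the question in \cite{BeB2}. Finally, some growth assumption is needed in Theorem \ref{main}.

\begin{prop}\label{slow}
Suppose that $\log b_r=o(\sqrt r)$, and let $0<\de<1/D$. There are ergodic environments $\rho_k$ with values in $\{\de,1\}$ which converge in law to the constant $1$ and have $\Theta(\rho_k)=0$ for all $k$.
\end{prop}

By the theorems of Milnor, Wolf and Tits, a finitely generated solvable or linear group has polynomial or exponential growth. So for the Cayley graph of an infinite group of this kind, the continuity statement of Theorem \ref{main} holds if and only if the growth is exponential. Proposition \ref{slow} also marks what we do not achieve. Our method does not apply to $\Z^d$, and we do not settle whether a forest fire in which exactly the infinite clusters burn exists there for $d\ge3$ (see \cite{RSY} for this problem).

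The paper is organized as follows. Section 2 collects standard facts. In Section 3 we prove Theorem \ref{main} for nonamenable graphs, which have no room for many large finite clusters. That argument fails for amenable graphs, and the main new step is the finite-size criterion of Section 4. It says that the model percolates as soon as the mean of $-\log P_\rho(x\lra y)$ is small compared with the distance from $x$ to $y$, at one single distance. Here $P_\rho$ is the conditional law given $\rho$. Theorems \ref{main} and \ref{sdp} are proved in Section 5. In Section 6 we show that the forest-fire configuration is itself percolation in an environment, and deduce Theorem \ref{fire}. Section 7 contains the proof of Proposition \ref{slow}.

\section{Basic properties}

We write $\om\in\{0,1\}^V$ for the configuration, $P_\rho$ and $E_\rho$ for probability and expectation given $\rho$, and $\PP$ and $\EE$ for the averaged versions. For the environment $\rho_k$ we write $\PP_k$. The occupied cluster of $x$ is $C(x)$; it is empty if $x$ is vacant. The notation $A\lra A'$ means that an occupied path joins the two sets. We denote graph distance by $d$, and the set of sites outside $A$ that have a neighbour in $A$ by $\partial A$. The graph is \emph{amenable} if $\inf|\partial A|/|A|=0$, the infimum being over finite nonempty sets.

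Since $P_\rho$ is a product measure, it satisfies Harris' inequality: increasing events are positively correlated. This need not be true of $\PP$.

Unimodularity of $\Gamma$ is equivalent to the \emph{mass-transport principle} (see \cite{LP}, Chapter 8): if $F:V\times V\to[0,\infty]$ satisfies $F(gx,gy)=F(x,y)$ for all $g\in\Gamma$, then $\sum_yF(o,y)=\sum_yF(y,o)$. In words, under an invariant rule for sending mass, the expected mass sent by $o$ equals the expected mass received by $o$.

The sizes of spheres are submultiplicative and have exponential growth rate $\ga$. By Fekete's lemma,
\begin{equation}\label{sphere}
|S(o,n)|\ge e^{\ga n}\qquad\mbox{for all }n .
\end{equation}

\begin{lem}\label{usc}
If $\rho_k\to\rho$ in law, then $\PP_k(A)\to\PP(A)$ for every cylinder event $A$, and $\limsup_k\Theta(\rho_k)\le\Theta(\rho)$.
\end{lem}

\begin{proof}
The probability $P_\rho(A)$ is a polynomial in finitely many coordinates of $\rho$. This gives the first statement. The second follows because $\{|C(o)|=\infty\}$ is the decreasing limit of the cylinder events $\{|C(o)|\ge n\}$.
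\end{proof}

\begin{lem}\label{unique}
If $G$ is amenable and $\rho(o)>0$ a.s., then a.s.\ there is at most one infinite cluster.
\end{lem}

\begin{proof}
By ergodic decomposition we may assume that $\rho$ is ergodic. The law of $\om$ is then invariant and ergodic. It is also insertion tolerant: making a given site occupied maps events of positive probability to events of positive probability. On an amenable transitive graph, such a process has at most one infinite cluster. This is the Burton--Keane theorem \cite{BK}, as extended in \cite{GKN}; see \cite{LP}, Section 7.3.
\end{proof}

The last lemma is the covering argument behind the maximal ergodic inequality and Pliss' lemma.

\begin{lem}\label{cover}
Let $u_0,\dots,u_{N-1}$ be real numbers. The set of indices $i$ such that $u_i+\dots+u_{i+n-1}>0$ for some $1\le n\le N-i$ can be covered by disjoint intervals of indices, on each of which the sum of the $u_j$ is positive.
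\end{lem}

\begin{proof}
Take the smallest such $i$ that is not yet covered, add an interval with positive sum that starts at $i$, and repeat.
\end{proof}

\section{Partial continuity results}

In this section we treat nonamenable graphs. We first show that, in any environment, large clusters rarely touch. The argument is that of Aizenman, Kesten and Newman \cite{AKN}, in the mass-transport form due to Hutchcroft \cite{H2}. The convenient weight $f$ is taken from \cite{WY}.

Let $T_n(z)$ be the event that $z$ is vacant and is adjacent to two distinct clusters which have at least $n$ sites each and are not both infinite.

\begin{lem}\label{two}
For every environment and every $n\ge1$,
$$\EE\big[\rho(o)P_\rho(T_n(o))\big]\le\frac{11(D+1)}{\sqrt n}.$$
\end{lem}

\begin{proof}
For a nonempty cluster $C$ let $\bar C=C\cup\partial C$. Put $f(C)=\min(|C|/n,1)$ if $C$ is finite, and $f(C)=0$ otherwise. Let $U$ be the sum of $f(C)$ over the clusters with $o\in\bar C$. Write $U^0$ and $U^1$ for the values of $U$ when $o$ is made vacant and occupied respectively. Let $T'$ be the event that $T_n(o)$ holds when $o$ is made vacant.

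Occupying $o$ merges the clusters adjacent to it. If they are all finite, then $U^1\le\min(U^0+1/n,1)$, and on $T'$ we have $U^0\ge2$. If one of them is infinite, then $U^1=0$, and on $T'$ we have $U^0\ge1$. In both cases $U^0-U^1\ge\one_{T'}-1/n$. Since $P_\rho(T_n(o))=(1-\rho(o))P_\rho(T')$, we get
\begin{equation}\label{score}
E_\rho\big[(\rho(o)-\om(o))U\big]=\rho(o)(1-\rho(o))E_\rho[U^0-U^1]\ge\rho(o)P_\rho(T_n(o))-\frac1n .
\end{equation}

Let each site of a finite cluster $C$ send the signed mass $(\rho(z)-\om(z))f(C)/|C|$ to each $z\in\bar C$. The total absolute mass sent by a site is at most $D+1$, so we may apply the mass-transport principle to the positive and negative parts separately. With $h(C)=\sum_{z\in\bar C}(\rho(z)-\om(z))$, this gives
\begin{equation}\label{mtp}
\EE\big[(\rho(o)-\om(o))U\big]=\EE\left[\frac{h(C(o))}{\max(n,|C(o)|)}\,;\ 0<|C(o)|<\infty\right].
\end{equation}

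Now fix $\rho$ and explore the cluster of $o$ one site at a time, beginning with $o$. Let $Y_t$ be the sum of $\rho(z)-\om(z)$ over the first $t$ sites examined, kept constant once the exploration has ended. This is a martingale with increments bounded by $1$. If $0<|C(o)|<\infty$, the exploration ends after at most $(D+1)|C(o)|$ steps, with value $h(C(o))$. By Doob's $L^2$ inequality,
$$E_\rho\sup_{t\ge1}\frac{|Y_t|}{\max(n,t)}\le\sum_{j\ge0}\frac{E_\rho\max_{t\le2^{j+1}n}|Y_t|}{2^jn}\le\sum_{j\ge0}\frac{2\sqrt{2^{j+1}n}}{2^jn}\le\frac{10}{\sqrt n}.$$
So \eqref{mtp} is at most $10(D+1)/\sqrt n$, and the lemma follows from \eqref{score}.
\end{proof}

\begin{prop}\label{nonam}
Let $G$ be nonamenable, and let $\rho_k$ be environments such that $\sup_k\PP(\rho_k(o)<b)\to0$ as $b\downarrow0$. Then
\begin{equation}\label{tight}
\lim_{n\to\infty}\sup_k\PP_k(n\le|C(o)|<\infty)=0 .
\end{equation}
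If moreover $\rho_k\to\rho$ in law, then $\Theta(\rho_k)\to\Theta(\rho)$.
\end{prop}

\begin{proof}
Choose $\iota>0$ such that $|\partial A|\ge\iota|A|$ for all finite $A$. Call a cluster \emph{large} if it is finite and has at least $n$ sites. Fix $r\ge1$, and let $H$ be the event that $B(o,r)$ meets two distinct large clusters. Let each site of a large cluster $C$ send mass $1/|C|$ to every site within distance $r$ of $C$. It then sends at least $(1+\iota)^r$ in total. The mass received by $o$ is the number of large clusters that meet $B(o,r)$. Hence
\begin{equation}\label{expand}
(1+\iota)^r\,\PP_k(n\le|C(o)|<\infty)\le1+b_r\PP_k(H).
\end{equation}

To bound $\PP_k(H)$, take $x,y\in B(o,r)$ and a self-avoiding path $x=z_0,\dots,z_l=y$ in $B(o,r)$ with $l\le2r$. Let $\om^{(j)}$ be $\om$ with $z_1,\dots,z_{j-1}$ made occupied. Suppose that $x$ and $y$ are in distinct large clusters of $\om=\om^{(1)}$. Let $j$ be the last index for which they are not connected in $\om^{(j)}$, so that $1\le j<l$. In $\om^{(j)}$ all the added sites belong to the cluster of $x$, and so the cluster of $y$ is unchanged. Occupying $z_j$ joins the two clusters. Therefore $\om^{(j)}\in T_n(z_j)$.

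If $\rho_k\ge b$ throughout $B(o,r)$, then
$$P_{\rho_k}\big(\om^{(j)}\in T_n(z_j)\big)\le b^{-(j-1)}P_{\rho_k}(T_n(z_j))\le b^{-2r}\rho_k(z_j)P_{\rho_k}(T_n(z_j)).$$
Summing over $x$, $y$ and $j$, and using Lemma \ref{two}, we obtain
$$\PP_k(H)\le b_r\,\PP(\rho_k(o)<b)+2r\,b_r^2\,b^{-2r}\,\frac{11(D+1)}{\sqrt n}.$$
Choosing first $b$ small and then $n$ large, we get $b_r\PP_k(H)\le1$ for all $k$. By \eqref{expand}, the limit in \eqref{tight} is then at most $2(1+\iota)^{-r}$. As $r$ is arbitrary, \eqref{tight} holds.

By \eqref{tight}, $\PP_k(|C(o)|\ge n)$ converges to $\Theta(\rho_k)$ uniformly in $k$. The last statement now follows from Lemma \ref{usc}.
\end{proof}

\section{A finite-size criterion}

Let $1\le L\le R$ be integers. For sites $x,y$ at distance $L$ we define the \emph{cost}
$$c_R(x,y)=-\log P_\rho\big(x\lra y\mbox{ inside }B(x,R)\big).$$
This is a function of finitely many coordinates of $\rho$.

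\begin{thm}\label{criterion}
For every $a\in(0,1)$ there is an $\ep=\ep(G,a)>0$ with the following property. For all $1\le L\le R$ there is an $r=r(G,a,L,R)$ such that every environment with
\begin{equation}\label{crit}
\EE\,c_R(o,y)\le\ep L\qquad\mbox{for all }y\in S(o,L)
\end{equation}
satisfies $\PP(B(o,r)\lra\infty)\ge1-a$.
\end{thm}

It is essential that $\ep$ does not depend on $L$ and $R$, and that $r$ does not depend on the environment.

\begin{rem}
Lyons \cite{L2} used a geodesic spanning tree to prove $p_c\le e^{-\ga}$, and Hutchcroft \cite{H1} showed that in critical independent percolation the smallest connection probability at distance $L$ is at most $e^{-\ga L}$. Theorem \ref{criterion} is inspired by both. Hutchcroft's proof uses positive association and finiteness of the subcritical mean cluster size, and neither is available for $\PP$. We use instead a weighted second moment, as in \cite{L1}, started from points selected by Lemma \ref{cover}.
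\end{rem}

\begin{proof}[Proof of Theorem \ref{criterion}]
Choose $K$ with $De^{-K}\le\min(1,\ga/2)$, and put
$$\beta=\frac{\ga}{8K},\qquad\ep=\frac{a\beta\ga}{32}.$$
Given $L$ and $R$, choose an integer $h\ge1$ so large that
\begin{equation}\label{eta}
\eta:=b_{4R}\sum_{n\ge h}e^{-\ga L(n-1)/8}\qquad\mbox{satisfies}\qquad\sqrt{2\eta/a}\le a\beta/4 ,
\end{equation}
and put $r=hL$. It suffices to prove, for every integer $s>r$, that
\begin{equation}\label{goal}
\PP\big(B(o,r)\not\lra S(o,s)\big)\le a .
\end{equation}
Fix $s$, and an integer $N$ with $\beta NL\ge s$.

\medskip\noindent
\emph{Step 1: a random geodesic.}
Give every site other than $o$ a parent, namely a neighbour that is closer to $o$. This defines a deterministic tree. Let $X_N$ be uniform on $S(o,NL)$ and independent of $\rho$. Let $X_i$ be its ancestor in $S(o,iL)$, and write $X=(X_0,\dots,X_N)$. For $x\in S(o,iL)$ put $\nu(x)=\PP(X_i=x)$. For $0\le j<N$ define
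$$I_j=\log\frac{\nu(X_j)}{\nu(X_{j+1})}\ge0,\qquad J_j=\min(I_j,KL),\qquad c_j=c_R(X_j,X_{j+1}).$$
Call an index $i\in\{0,\dots,N-1\}$
\begin{align*}
&\mbox{\emph{spreading} if }&&J_i+\dots+J_{i+n-1}\ge\ga Ln/4&&\mbox{for all }1\le n\le N-i,\\
&\mbox{\emph{cheap} if }&&c_i+\dots+c_{i+n-1}\le\ga Ln/8&&\mbox{for all }1\le n\le N-i.
\end{align*}
Whether $i$ is spreading depends on $X$ only.

By \eqref{sphere} we have $\sum_jI_j=\log|S(o,NL)|\ge\ga LN$. Given $X_j$, the site $X_{j+1}$ has at most $D^L$ possible values, so $\EE e^{I_j}\le D^L$. Hence
$$\EE[I_j-J_j]\le\EE e^{I_j-KL}\le(De^{-K})^L\le\ga L/2,$$
and $\EE\sum_jJ_j\ge\ga LN/2$. Now apply Lemma \ref{cover} with $u_j=\ga L/4-J_j$. The covering intervals contribute at most $\ga LN/4$ to $\sum_jJ_j$. Every other index is spreading and contributes at most $KL$. So the expected number of spreading indices is at least $\ga N/(4K)=2\beta N$. Let $\mathcal I$ be the set of indices $i\le(1-\beta)N$. At most $\beta N$ indices lie outside $\mathcal I$, and therefore
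\begin{equation}\label{spreading}
\sum_{i\in\mathcal I}\PP(i\mbox{ is spreading})\ge\beta N .
\end{equation}

Next apply Lemma \ref{cover} with $u_j=c_j-\ga L/8$. It shows that at most $8\sum_jc_j/(\ga L)$ indices are not cheap. Since $X$ is independent of $\rho$, invariance and \eqref{crit} give $\EE c_j\le\ep L$. Thus
\begin{equation}\label{cheap}
\sum_{i\in\mathcal I}\PP(i\mbox{ is not cheap})\le8\ep N/\ga=a\beta N/4 .
\end{equation}

\medskip\noindent
\emph{Step 2: a second moment in a fixed environment.}
Fix $\rho$, an index $i\in\mathcal I$, and a site $x\in S(o,iL)$ with $\nu(x)>0$. For each possible value $w=(w_0,\dots,w_N)$ of $X$ let
$$Q(w)=\PP(X=w\mid X_i=x)\,\one\{i\mbox{ is spreading and cheap for }w\mbox{ and }\rho\},$$
and let $m(x)=\sum_wQ(w)\le1$. We claim that
\begin{equation}\label{second}
m(x)^2\,P_\rho\big(B(x,r)\not\lra S(x,s)\big)\le\eta .
\end{equation}

Note that $(N-i)L\ge s>hL$, so $i+h<N$. Let $A_j(w)$ be the event that $w_j\lra w_{j+1}$ inside $B(w_j,R)$, and put
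$$A(w)=\bigcap_{j=i+h}^{N-1}A_j(w),\qquad W=\sum_{w:\,Q(w)>0}Q(w)\frac{\one_{A(w)}}{P_\rho(A(w))}.$$
The denominators are positive by Harris' inequality and cheapness. Clearly $E_\rho W=m(x)$. If $W>0$, then some $w_{i+h}\in B(x,r)$ is connected to $w_N$, which is at distance at least $s$ from $x$. By Chebyshev's inequality, \eqref{second} will follow if the variance of $W$ is at most $\eta$.

Take $w,w'$ with $Q(w),Q(w')>0$. Let $n=n(w,w')$ be the largest integer in $[0,N-1-i]$ such that $w'_{i+n}$ is within distance $2R$ of $\{w_0,\dots,w_N\}$. It exists because $w'_i=w_i$. If $n<h$, then $A(w)$ and $A(w')$ depend on disjoint sets of sites, and the pair contributes nothing to the variance.

Suppose that $n\ge h$, and let $A'=\bigcap_{j=i+n+1}^{N-1}A_j(w')$. This event contains $A(w')$ and is independent of $A(w)$. Moreover, by Harris' inequality and because $i$ is cheap for $w'$,
$$P_\rho(A(w'))\ge P_\rho(A')\prod_{j=i+h}^{i+n}P_\rho(A_j(w'))\ge P_\rho(A')\,e^{-\ga L(n+1)/8}.$$
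Therefore
\begin{equation}\label{ratio}
\frac{P_\rho(A(w)\cap A(w'))}{P_\rho(A(w))\,P_\rho(A(w'))}\le e^{\ga L(n+1)/8}.
\end{equation}

For fixed $w$ and $n\ge h$ we now bound the total weight of the $w'$ with $n(w,w')=n$. For such a $w'$ there is an $l$ with $d(w'_{i+n},w_l)\le2R$. Comparing distances to $o$ gives $|l-(i+n)|L\le2R$. As $w$ lies on a geodesic, it follows that $w'_{i+n}\in B(w_{i+n},4R)$. So there are at most $b_{4R}$ possible values $y$ of $w'_{i+n}$. Since $i$ is spreading for $w'$, each of them satisfies
$$\PP(X_{i+n}=y\mid X_i=x)=\frac{\nu(y)}{\nu(x)}\le e^{-\ga Ln/4}.$$
The total weight in question is thus at most $b_{4R}e^{-\ga Ln/4}$. Together with \eqref{ratio}, this shows that the variance of $W$ is at most
$$\sum_wQ(w)\sum_{n\ge h}b_{4R}\,e^{-\ga Ln/4}\,e^{\ga L(n+1)/8}\le\eta .$$
This proves \eqref{second}.

\medskip\noindent
\emph{Step 3: averaging over the environment.}
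Let $F$ be the set of all sites $x$ with $P_\rho(B(x,r)\not\lra S(x,s))>a/2$, and let $\pi=\PP(o\in F)$. The random set $F$ is invariant and independent of $X$. For $i\in\mathcal I$, \eqref{second} and \eqref{eta} show that $m(X_i)\le a\beta/4$ whenever $X_i\in F$. Hence
\begin{align*}
\pi\,\PP(i\mbox{ is spreading})&=\PP(X_i\in F,\ i\mbox{ is spreading})\\
&\le\PP(i\mbox{ is not cheap})+\EE\big[m(X_i)\,;\,X_i\in F\big]\\
&\le\PP(i\mbox{ is not cheap})+a\beta/4 .
\end{align*}
Summing over $i\in\mathcal I$ and using \eqref{spreading} and \eqref{cheap}, we get $\pi\le a/2$. The probability in \eqref{goal} is at most $\pi+a/2\le a$, as required.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sdp}}

\begin{proof}[Proof of Theorem \ref{main}]
Uniform integrability implies the hypothesis of Proposition \ref{nonam}, which settles the nonamenable case. So let $G$ be amenable. By Lemma \ref{usc} we may assume that $\Theta(\rho)>0$, and we only need to show that $\liminf_k\Theta(\rho_k)\ge\Theta(\rho)$.

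Put $\ell(v)=-\log\rho(v)$ and $\theta_\rho(v)=P_\rho(v\lra\infty)$. By Fatou's lemma $\EE\ell(o)<\infty$, so $\rho$ is a.s.\ positive everywhere. The event that $\theta_\rho(v)>0$ for some $v$ is invariant and has positive probability. By ergodicity it has probability $1$. Harris' inequality, applied with a path from $o$ to $v$, then gives $\theta_\rho(o)>0$ a.s.

Fix $a\in(0,1)$ and let $\ep$ be given by Theorem \ref{criterion}. We first show that $\rho$ satisfies \eqref{crit}, with room to spare, for suitable $L$ and $R$. Let $y\in S(o,L)$ and let $g$ be a geodesic from $o$ to $y$. Almost surely we have the two bounds
$$-\log P_\rho(o\lra y)\le\sum_{v\in g}\ell(v),\qquad-\log P_\rho(o\lra y)\le-\log\theta_\rho(o)-\log\theta_\rho(y).$$
The second comes from Lemma \ref{unique} and Harris' inequality. Since $\ell(o)$ is integrable, we can choose $b\in(0,1)$ so small that $\EE[\ell(v);H]\le\ep/8$ for every $v$ and every event $H$ with $\PP(H)\le2\PP(\theta_\rho(o)<b)$. We use the first bound on the event $H=\{\min(\theta_\rho(o),\theta_\rho(y))<b\}$, and the second on its complement. This gives
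$$\EE\big[-\log P_\rho(o\lra y)\big]\le(L+1)\ep/8+2\log(1/b).$$
Fix $L$ so large that the right side is at most $\ep L/2$.

For $R\ge L$ the cost $c_R(o,y)$ is at most $\sum_{v\in g}\ell(v)$, and it decreases to $-\log P_\rho(o\lra y)$ as $R\to\infty$. So we can fix $R$ such that $\EE c_R(o,y)\le3\ep L/4$ for each of the finitely many $y\in S(o,L)$.

As a function of the environment, $c_R(o,y)$ is continuous at every point of $(0,1]^V$. Its values at $\rho_k$ are bounded by $-\sum_{v\in g}\log\rho_k(v)$, and are therefore uniformly integrable. So their expectations converge, and $\rho_k$ satisfies \eqref{crit} for all large $k$. Theorem \ref{criterion} now gives an $r$, independent of $k$, such that
$$\PP_k(B(o,r)\lra\infty)\ge1-a\qquad\mbox{for all large }k .$$

Let $U_n$ be the cylinder event that $|C(o)|\ge n$, and that every $y\in B(o,r)$ with $|C(y)|\ge n$ is connected to $o$ inside $B(o,n)$. By Lemma \ref{unique}, $\one_{U_n}\to\one\{o\lra\infty\}$ $\PP$-a.s. Fix $n$ with $\PP(U_n)\ge\Theta(\rho)-a$. If $U_n$ occurs and $B(o,r)\lra\infty$, then $o\lra\infty$. Hence, by Lemma \ref{usc},
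$$\liminf_k\Theta(\rho_k)\ge\lim_k\PP_k(U_n)-a\ge\Theta(\rho)-2a .$$
As $a$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sdp}]
Let $\om_j$ be the configuration after the growth step with parameter $\de_j$. Let $\om_j^*$ be $\om_j$ with its infinite clusters removed, and let $\om^*_{-1}$ be the empty configuration. Take a sequence of parameter vectors converging to $(\de_0,\dots,\de_m)$. We show by induction on $j$ that, along this sequence, the percolation probability of $\om_j$ and the law of $\om_j^*$ converge to their values at the limit.

Suppose that the law of $\om^*_{j-1}$ converges. The configuration $\om_j$ is percolation in the environment $\max(\om^*_{j-1},\de_j)$, and these environments converge in law. The limit is an equivariant function of i.i.d.\ variables, hence ergodic. If $\de_j>0$, the logarithms of the environments are eventually bounded, and the percolation probabilities converge by Theorem \ref{main}. If $\de_j=0$, the limiting configuration has no infinite cluster, and they converge by Lemma \ref{usc}.

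It follows that, for each $n$, the probability that $n\le|C(o)|<\infty$ in $\om_j$ converges too, and its limit is small when $n$ is large. Outside this event, $\om_j^*(o)$ equals the local function $\one\{1\le|C(o)|<n\}$ of $\om_j$. The same holds at every site, so the law of $\om_j^*$ converges. This completes the induction.

The case $m=0$ shows that $\theta(p)$ is continuous. Since $\theta(1)=1$ and $p_c\ge1/D$, we get $p_c<1$ and $\theta(p_c)=0$. So nothing burns at $p_c$, and $\theta(p_c,\de)=\theta(p_c+(1-p_c)\de)>0$ for every $\de>0$. By the case $m=1$, $\theta(p,\de)>0$ for $p$ near $p_c$.
\end{proof}

\section{Proof of Theorem \ref{fire}}

For finite $M$ the forest-fire process has bounded rates and finite range. It is constructed in the usual way from Poisson clocks for births and for lightning, and the history of a site up to time $t$ a.s.\ depends on finitely many rings. Let $\xi_t$ be the configuration at time $t$, and $C_t(o)$ the cluster of $o$ in it.

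We say that a strike at $x$ \emph{inspects} the site $x$, and also all neighbours of the sites that are joined to $x$ by an occupied path of fewer than $M$ steps. The inspected set is found by a breadth-first search that looks at no other sites. Its occupied sites are exactly those that burn, so all inspected sites are vacant just after the strike. The \emph{age} $\alpha_t(v)$ is the time since $v$ was last inspected, or $t$ if it has never been inspected. Put
$$\pi_t(v)=1-e^{-\alpha_t(v)} .$$
Then $\pi_t$ is an environment. The next lemma is a version, for sites of a general graph, of the age representation that Crane, R\'ath and Yeo \cite{CRY} gave for the mean-field forest fire.

\begin{lem}\label{age}
For each $t$, the conditional law of $\xi_t$ given $\pi_t$ is $P_{\pi_t}$.
\end{lem}

\begin{proof}
First allow lightning only in a finite set $\Lambda$, and condition on the times and places of the strikes. We show that, given also the outcomes of all inspections up to time $t$, the law of $\xi_t$ is $P_{\pi_t}$. This is true at time $0$. During an interval of length $u$ without strikes, independent births multiply each vacancy probability by $e^{-u}$, and each $1-\pi_t(v)$ changes by the same factor. At a strike, the event that a given set $A$ is inspected and shows given states is determined by the states in $A$. Conditioning on it leaves the sites outside $A$ independent, with unchanged probabilities. The sites in $A$ become vacant and get age $0$. The assertion follows by induction over the strikes.

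Hence, for every finite set $A$ and every bounded local function $\phi$,
$$\EE\Big[\phi(\pi_t)\prod_{v\in A}\xi_t(v)\Big]=\EE\Big[\phi(\pi_t)\prod_{v\in A}\pi_t(v)\Big].$$
As $\Lambda\uparrow V$, each $\xi_t(v)$ and $\pi_t(v)$ is a.s.\ eventually equal to its value in the full process. So the identity holds for that process, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fire}]
For a time interval $I$, let $N(I)$ be the number of times that $o$ burns during $I$. Between two burnings there is a birth at $o$, so $\EE N(I)\le1+|I|$. When $C_t(o)$ is infinite, there are at least $M$ sites at which a strike would burn $o$. Therefore
\begin{equation}\label{noinf}
\la M\int_I\PP(|C_t(o)|=\infty)\,dt\le1+|I| .
\end{equation}
Furthermore, $o$ is inspected only if it is struck, or if it or one of its neighbours burns. So for $\la\le1$,
\begin{equation}\label{insp}
\EE[\mbox{number of inspections of }o\mbox{ during }I]\le(D+2)(1+|I|).
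\end{equation}

Suppose that the first assertion of the theorem fails. Then for each $k$ there are $\la\le1/k$, $M\ge k/\la$ and $s\ge0$ such that $o$ burns during $[s,s+T]$ with probability less than $1/k$. Fix $u\in(t_c,T)$ with $l:=T-u\le1$, and put $q=1-e^{-u}>p_c$. Let $\sigma$ be uniform on $[s+u,s+T]$ and independent of the process, and define the environment
$$\rho_k(v)=\min(\pi_\sigma(v),q).$$

If $o$ is not inspected during $[s,s+T]$, then $\alpha_\sigma(o)\ge u$. So
$$\PP(\rho_k(o)\ne q)\le(D+1+T)/k,$$
and $\rho_k$ converges in law to the constant environment $q$.

Next let $0<z\le\min(u,1)$. If $\alpha_\sigma(o)<z$, then $\sigma$ falls less than $z$ after an inspection of $o$, and that inspection lies in $[s+u-z,s+T]$. This interval has length at most $2$, so \eqref{insp} gives
$$\PP(\alpha_\sigma(o)<z)\le3(D+2)z/l .$$
Thus the variables $-\log\rho_k(o)$ have an exponential tail, uniformly in $k$, and are uniformly integrable.

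Theorem \ref{main} now gives $\Theta(\rho_k)\to\theta(q)>0$. On the other hand, by monotonicity, Lemma \ref{age} and \eqref{noinf},
$$\Theta(\rho_k)\le\Theta(\pi_\sigma)=\PP(|C_\sigma(o)|=\infty)\le\frac2{lk}.$$
This contradiction proves the first assertion.

For $t\ge T$ it follows that $\EE N([0,t])\ge c\lfloor t/T\rfloor\ge ct/(2T)$. Every burning of $o$ is preceded by its own birth at a moment when $o$ is vacant. Hence
$$\frac{ct}{2T}\le\EE N([0,t])\le\int_0^t\PP(\xi_\tau(o)=0)\,d\tau\le t ,$$
which gives the bound on the density. By mass transport, $\EE N([0,t])$ is also the expected number of trees burnt by strikes at $o$ during $[0,t]$. Dividing by $\la t$, the expected number of these strikes, gives the last assertion.
\end{proof}

\section{Graphs of slow growth}

\begin{proof}[Proof of Proposition \ref{slow}]
We use a standard random partition of a metric space, due to Calinescu, Karloff and Rabani \cite{CKR}. Give the sites independent uniform labels in $[0,1]$, and let $w\ge1$ be an integer. The product of the ratios $b_{(2i+2)w}/b_{2iw}$ over $0\le i<w$ equals $b_{2w^2}$. So there is an $s\in[w,2w^2]$ with
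$$b_{s+w}/b_{s-w}\le(b_{2w^2})^{1/w}.$$
By assumption, the right side tends to $1$ as $w\to\infty$.

Let $\psi(x)$ be the site with the smallest label in $B(x,s)$. Let $F_w$ be the set of $x$ such that $\psi$ is not constant on $B(x,w)$. If the smallest label in $B(o,s+w)$ lies in $B(o,s-w)$, then $o\notin F_w$. Hence $\PP(o\in F_w)\le1-b_{s-w}/b_{s+w}\to0$. Choose $w_j\uparrow\infty$ with $\sum_j\PP(o\in F_{w_j})<\infty$. Let $\rho_k$ equal $\de$ on $\bigcup_{j\ge k}F_{w_j}$ and $1$ elsewhere. These environments are equivariant functions of the labels, hence ergodic, and they converge in law to $1$.

Fix $k$, and let $w=w_j$ with $j\ge k$. Consider an infinite self-avoiding path from $o$. Since $\psi(x)=\psi(o)$ implies $d(o,x)\le2s$, the path has a site $x\in B(o,4w^2)$ whose successor has a different value of $\psi$. The $w$ consecutive sites of the path that begin with $x$ all lie in $F_w$. Counting such pieces of path, we find
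$$\Theta(\rho_k)\le b_{4w^2}(D\de)^w .$$
The right side tends to $0$ as $j\to\infty$, so $\Theta(\rho_k)=0$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{criterion} compares two quantities along a geodesic of length $n$. One is the cost of keeping the geodesic connected. A sparse perturbation makes this a small multiple of $n$. The other is the entropy of the endpoint, which is of order $n$ under exponential growth but only of order $\log n$ on $\Z^d$. Proposition \ref{slow} shows that the difference is real. A proof of Theorem \ref{fire} for $\Z^d$ would have to use more about the burnt set than its invariance and its small density. We do not know whether Theorem \ref{main} holds for all transitive graphs of superpolynomial growth.
\end{rem}

\end{document}
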